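\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand\proof{\noindent\emph{Proof.} }
\newcommand\qed{\hfill $\Box$\medskip}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\creal}{\overline{\mathbb{R}}_+}
\newcommand\upc{{\uparrow}}
\newcommand\dc{{\downarrow}}
\newcommand\Lform{\mathcal L}
\newcommand\Val{\mathbf V}
\newcommand\FB{\mathbf B}
\newcommand\Bas{\mathcal B}
\newcommand\dKR{d_{\mathrm{KR}}}

\begin{document}

\title{A Short Route to Complete Quasi-Metrics on Hyperspaces,
  Continuous Valuations, and Previsions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Goubault-Larrecq showed that the bounded
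  Kantorovich-Rubinshte\u\i n quasi-metrics make the spaces of
  (sub)probability valuations, of sublinear and superlinear previsions
  and of forks, as well as the three classical hyperspaces, continuous
  (resp., algebraic) Yoneda-complete whenever the space of points is,
  and that they induce the weak topology.  We give one short proof for
  all those spaces.  Completeness comes from K\H{o}nig's lemma, and
  approximation by finitely supported elements from the Hahn-Banach
  theorem in finite dimension.  The additional assumptions that were
  made in the case of forks are not needed.  We also recover the
  results on the unbounded quasi-metric, except for two algebraicity
  claims, which we show to be false.
\end{abstract}

\section{Introduction}

Probability measures on a complete separable metric space can be
compared by integrating bounded $1$-Lipschitz maps against them.  The
resulting metric is complete, it induces the weak topology, and the
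finitely supported measures are dense.

The main theorem of \cite{Gou17} carries these three facts over to
quasi-metric spaces, and from integrals to the non-linear functionals
that model non-deterministic choice.  It says the following.  Let
$X, d$ be continuous Yoneda-complete.  Let $P$ be the space of
subnormalized, or of normalized, continuous valuations, sublinear
previsions, superlinear previsions, or forks on $X$; or let $P$ be the
Hoare, Smyth, or Plotkin powerdomain of $X$.  Give $P$ the $a$-bounded
Kantorovich-Rubinshte\u\i n quasi-metric $\dKR^a$, where $a = +\infty$
is allowed for the powerdomains.  Then:
\begin{enumerate}
\item $P$ is continuous Yoneda-complete;
\item its $\dKR^a$-Scott topology is the weak topology;
\item if $X, d$ is algebraic then so is $P$, and the simple elements
  built on a strong basis of $X$ form a strong basis of $P$.
\end{enumerate}
For forks, it is also assumed there that addition of lower
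semicontinuous maps is almost open, and that $X$ is compact in the
normalized case.  This material later appeared as a series of papers
\cite{Gou21}; our comparisons and section references are to
\cite{Gou17}.

The proof in \cite{Gou17} takes the spaces one by one.  Completeness
goes through the formal ball monad, Lipschitz regularity, and a
condition on supports, which for valuations is checked with a measure
extension theorem.  Algebraicity uses consonance, the stable
compactness of spaces of Lipschitz maps, and Jones' theorem on the
probabilistic powerdomain.  Previsions and forks are reduced to
hyperspaces of valuations, by representation theorems and a
non-Hausdorff minimax theorem.  Continuous spaces are reached as
retracts of algebraic ones.

We use none of these tools.  The proof below has two steps.  First, a
monotonic functional on Lipschitz maps that is continuous for each
fixed Lipschitz constant and bound extends to a Scott-continuous
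functional (Lemma~\ref{lem:ext}).  No convexity is involved, so this
gives the completeness of every $P$ at once.  Second, restricting a
functional to the step functions on finitely many small balls turns
approximation by simple elements into a problem in $\real^n$
(Proposition~\ref{prop:approx}).  Items 1--3 then follow directly
(Theorem~\ref{thm:main}), without any extra assumption for forks.

Several ingredients are borrowed.  The way-below distance $w$ is due
to Kostanek and Waszkiewicz \cite{KW11}.  Our maps $g_E$ are the
finite maxima of the maps $x \nearrow b$ of \cite{Gou17}, with $w$ in
place of $d$.  Testing on finitely many of them, as we do in
Lemma~\ref{lem:prec}, is an idea found in Section~11.8 there, and in
\cite{Kra06} for metric spaces.  Lemma~\ref{lem:ext} is a non-linear,
asymmetric form of the tightness of uniform measures on complete
metric spaces \cite{Pac13}.  Nested finite covers, which drive its
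proof, are also used to prove consonance in \cite{Gou17}, and in de
Brecht's description of the valuations on a quasi-Polish space
\cite{dB21}.  Hahn-Banach arguments, in cones of infinite dimension,
are the usual way of relating previsions to valuations
\cite{TKP09,KP17}.

\subsection{Outline}

Section~\ref{sec:basics} lists the facts we import and sets up
Lipschitz maps.  Section~\ref{sec:spaces} defines the spaces $P$.  We
prove completeness in Section~\ref{sec:complete}, approximation in
Section~\ref{sec:approx}, and the main theorem in
Section~\ref{sec:main}.

Section~\ref{sec:unbounded} is a supplement on valuations with the
unbounded quasi-metric.  We reprove the continuity results of
\cite{Gou17} in that setting, and refute the two accompanying
algebraicity claims.  Section~\ref{sec:open} has two questions.

We do not revisit the side results of \cite{Gou17}, such as the tools
listed above, the isometries with convex hyperspaces of valuations,
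linear duality, or completeness under other assumptions on $X$.

\section{Basics}
\label{sec:basics}

We take dcpos, the Scott topology and the way-below relation $\ll$ for
granted \cite{GHK03}.  Compact sets need not be Hausdorff, and $\upc$,
$\dc$ refer to the specialization ordering.  We write
$\creal = [0, +\infty]$, $u^+ = \max (u, 0)$, and $\|h\|$ for the sup
norm.  A directed family is regarded as a net indexed by itself.

\subsection{Quasi-Metric Spaces}

A \emph{quasi-metric} $d \colon X \times X \to \creal$ satisfies the
triangular inequality, and $d(x,y) = d(y,x) = 0$ if and only if $x=y$.
The \emph{formal balls} $(x, r) \in X \times \Rp$ form a poset
$\FB (X, d)$, where $(x, r) \leq (y, s)$ means $d (x, y) \leq r-s$.
Identifying $x$ with $(x, 0)$, the Scott topology of $\FB (X, d)$
induces the \emph{$d$-Scott topology} on $X$.  This is the only
topology we use on $X$.  We write $B_{x, \leq r}$ for
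$\{y \in X \mid d (x, y) \leq r\}$, the set of points above $(x, r)$.

The space is \emph{Yoneda-complete} if $\FB (X, d)$ is a dcpo, and
\emph{continuous Yoneda-complete} if it is a continuous dcpo.  In a
Yoneda-complete space, $x$ is a \emph{center point} if
$\{(y, s) \mid d (x, y) + s < \epsilon\}$ is Scott-open for all
$\epsilon > 0$.  A \emph{strong basis} is a set $\Bas$ of center
points such that each $(y, 0)$ is a directed supremum of formal balls
centered in $\Bas$.  The space is \emph{algebraic} if it has a strong
basis, and it is then continuous \cite[Proposition~5.18]{GN17}.

\emph{From now on, $X, d$ is continuous Yoneda-complete, and $\Bas$ is
  either $X$ itself or a strong basis.}  We assume $X$ non-empty,
since otherwise each of our spaces has at most one element.  We import
three facts.
\begin{enumerate}
\item[(B1)] If $(x, r)$ is the supremum of a directed family
  $(x_i, r_i)_i$, then $r = \inf_i r_i$ and
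  $(x, 0) = \sup_i (x_i, r_i - r)$ \cite[Propositions~2.2, 2.4]{GN17}.
\item[(B2)] If $(x, r) \ll (y, s)$ and $c \in \Rp$, then
  $(x, r+c) \ll (y, s+c)$ \cite[Proposition~3.6]{GN17}.
\item[(B3)] $X$ is sober \cite[Proposition~4.1]{GN17}.  By the
  Hofmann-Mislove theorem \cite{GHK03}, every Scott-open filter of
  open sets therefore consists of the open neighborhoods of some
  compact saturated set.
\end{enumerate}

Let $w (x, y) = \inf \{r \mid (x, r) \ll (y, 0)\} \in \creal$.

\begin{lem}
  \label{lem:w}
  The following hold.
  \begin{enumerate}
  \item $d \leq w$, and $w (x, z) \leq w (x, y) + d (y, z)$.
  \item The sets $\{y \mid w (x, y) < \epsilon\}$ are open.
  \item If $x$ is a center point, then $w (x, \cdot) = d (x, \cdot)$.
  \item If $U$ is open, $y \in U$ and $\epsilon > 0$, there are
    $x \in \Bas$ and $r$ such that $w (x, y) < r < \epsilon$ and
    $B_{x, \leq r} \subseteq U$.
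  \end{enumerate}
\end{lem}
\proof (1) The first part holds because $\ll$ implies $\leq$.  If
$(x, r) \ll (y, 0)$ and $c = d (y, z)$ is finite, then
$(x, r+c) \ll (y, c) \leq (z, 0)$ by (B2).

(2) This set is the union over $r < \epsilon$ of the open sets
$\{y \mid (x, r) \ll (y, 0)\}$.

(3) If $d (x, y) < r$, then $\{(z, s) \mid d (x, z) + s < r\}$ is a
Scott-open neighborhood of $(y, 0)$ lying above $(x, r)$.  Hence
$(x, r) \ll (y, 0)$.

(4) Write $U = X \cap \mathcal U$ with $\mathcal U$ Scott-open.  The
ball $(y, 0)$ is a directed supremum of balls $(x, r)$ with
$x \in \Bas$ and $w (x, y) \leq r$: by continuity if $\Bas = X$, and
by (3) if $\Bas$ is a strong basis.  By (B1), one of them lies in
$\mathcal U$ and has $r < \epsilon$.  This remains true if $r$ is
slightly increased, since $(x, r) = \sup_{r' > r} (x, r')$.  Finally,
$B_{x, \leq r} \subseteq U$ because $\mathcal U$ is upwards-closed.
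\qed

\subsection{Lipschitz Maps}

Let $\Lform X$ be the set of lower semicontinuous maps $X \to \creal$,
ordered pointwise.  For $\alpha > 0$, a map $h$ is
\emph{$\alpha$-Lipschitz} if $h (x) \leq h (y) + \alpha d (x, y)$ for
all $x$, $y$, that is, if $h' (x, r) = h (x) - \alpha r$ is monotonic.
It is \emph{$\alpha$-Lipschitz continuous} if $h'$ is
Scott-continuous.  This is the same as being $\alpha$-Lipschitz and in
$\Lform X$.  In one direction, $h$ is the restriction of $h'$ to $X$.
In the other, if $(x, r) = \sup_i (x_i, r_i)$ is a directed supremum,
then $r_i \to r$ and $x_i \to x$ by (B1), so
$\liminf_i h' (x_i, r_i) \geq h' (x, r)$.

Let $L$ be the set of bounded Lipschitz maps in $\Lform X$.  Our test
maps are the elements of
\[
  T_a = \{h \in L \mid h \text{ is $1$-Lipschitz and } h \leq a\},
  \qquad 0 < a \leq +\infty.
\]
Each element of $L$ is a positive multiple of an element of $T_a$.
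The set $L$ contains the finite constants, and is closed under sums,
non-negative multiples, $\max$, $\min$, and composition with the
\emph{ramps} $\theta_{t, M} (u) = \min ((u-t)^+, M)$, where
$t, M \in \Rp$.

For $g \in L$, $\beta > 0$ and a finite set $E \subseteq X$, let
\[
  g_E^\beta (y) = \max_{x \in E}\, (g (x) - \beta w (x, y))^+,
  \qquad g_E = g_E^1.
\]
A maximum or supremum over the empty set is $0$.

\begin{lem}
  \label{lem:cone}
  The following hold.
  \begin{enumerate}
  \item The map $g_E^\beta$ is in $L$ and is $\beta$-Lipschitz.  If
    $g$ is $\beta$-Lipschitz, then $g$ is the directed supremum of the
    maps $g_E^\beta$, as $E$ varies.
  \item Every $f \in \Lform X$ is the directed supremum of the
    elements of $L$ below it.
  \end{enumerate}
\end{lem}
\proof By Lemma~\ref{lem:w}~(1, 2), each map
$(c - \beta w (x, \cdot))^+$ with $c \in \Rp$ is $\beta$-Lipschitz and
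in $L$.  This gives the first claim.

If $g$ is $\beta$-Lipschitz, then $g_E^\beta \leq g$ since $d \leq w$.
Given $y$ and $\epsilon > 0$, Lemma~\ref{lem:w}~(4) yields an $x$ with
$g (x) > g (y) - \epsilon$ and $w (x, y) < \epsilon$.  Then
$g_{\{x\}}^\beta (y) \geq g (y) - (1+\beta) \epsilon$.

For (2), let $0 \leq c < f (y)$.  Pick $x$ and $r > w (x, y)$ such
that $f > c$ on $B_{x, \leq r}$.  The map
$\min (c, \beta (r - w (x, \cdot))^+)$ is below $f$, and its value at
$y$ is $c$ when $\beta$ is large.  \qed

The next fact is proved by looking at a finite $\gamma/3$-dense
subset.
\begin{fact}
  \label{fact:unif}
  Let $H$ be a totally bounded metric space.  Let
  $\psi \colon H \to \real$ and the members of a net
  $(\psi_i \colon H \to \real)_i$ be $1$-Lipschitz, with
  $\liminf_i \psi_i \geq \psi$ pointwise.  For every $\gamma > 0$, we
  have $\psi_i \geq \psi - \gamma$ on the whole of $H$ for $i$ large
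  enough.
\end{fact}

\section{Previsions, Forks, and Hyperspaces}
\label{sec:spaces}

\subsection{The Spaces and Their Quasi-Metrics}

A \emph{prevision} is a Scott-continuous map
$F \colon \Lform X \to \creal$ with $F (ch) = c F (h)$ for
$c \in \Rp$.  It is \emph{sublinear}, \emph{superlinear}, or
\emph{linear} if $F (g+h)$ is always at most, at least, or equal to
$F (g) + F (h)$.  It is \emph{subnormalized} if
$F (c + h) \leq c + F (h)$ for all constants $c \in \Rp$, and
\emph{normalized} if equality holds.  All our previsions are
subnormalized.  On bounded maps, they therefore satisfy
$F (h) \leq \|h\|$ and $|F (g) - F (h)| \leq \|g-h\|$.

As in \cite{Gou17}, a continuous valuation is identified with its
integral, a linear prevision.  We write $\Val_{\leq 1} X$ and
$\Val_1 X$ for the subnormalized and the normalized ones.  A
\emph{fork} is a pair $(F^-, F^+)$ of a superlinear and a sublinear
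prevision that satisfies Walley's inequalities
\begin{equation}
  \label{eq:walley}
  F^- (g+h) \leq F^- (g) + F^+ (h) \leq F^+ (g+h).
\end{equation}
It is (sub)normalized if both components are.

A closed set $C$ is identified with the prevision
$F^C (h) = \sup_{x \in C} h (x)$, and a non-empty compact saturated
set $Q$ with $F_Q (h) = \min_{x \in Q} h (x)$.  For $t \in \Rp$,
\begin{equation}
  \label{eq:level}
  F^C (h) > t \iff C \cap \{h > t\} \neq \emptyset, \qquad
  F_Q (h) > t \iff Q \subseteq \{h > t\}.
\end{equation}
Such a pair $(Q, C)$ is a \emph{quasi-lens} if
$Q \subseteq \upc (Q \cap C)$ and if $U \cap C$ is dense in $C$ for
every open $U \supseteq Q$.  It is identified with $(F_Q, F^C)$.

\begin{defi}[The space $P$, simple elements]
  \label{def:P}
  The letter $P$ denotes any of the following spaces.  The first four
  come in a subnormalized and in a normalized version.  The last three
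  are the \emph{hyperspaces}.
  \begin{center}
    \upshape
    \begin{tabular}{l|l}
      Elements of $P$ & Simple elements over $E$ \\ \hline
      linear previsions & $\nu = \sum_{x \in E} a_x \delta_x$ \\
      sublinear previsions & $\max N$ \\
      superlinear previsions & $\min N$ \\
      forks & $(\min N, \max N)$ \\
      closed sets, or non-empty closed sets (Hoare) & $\dc E$ \\
      non-empty compact saturated sets (Smyth) & $\upc E$ \\
      quasi-lenses (Plotkin) & $(\upc E, \dc E)$
    \end{tabular}
  \end{center}
  Here $E \subseteq X$ is finite, and non-empty except when it
  represents the empty closed set.  We write $\delta_x (h) = h (x)$,
  and the weights $a_x \geq 0$ sum to at most $1$, or to $1$ in the
  normalized versions.  $N$ is a non-empty finite set of such
  valuations $\nu$, and $\max N$, $\min N$ are taken pointwise.  An
  element is \emph{simple over $\Bas$} if it is simple over some
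  $E \subseteq \Bas$.
\end{defi}

We regard a pair of previsions as a single function, defined on two
disjoint copies of $\Lform X$.  Thus a formula in $F (h)$, $G (h)$,
\ldots{} is to be read on each component, and a supremum over $h$
ranges over both.

The \emph{weak topology} on $P$ is the coarsest one that makes
$F \mapsto F (h)$ lower semicontinuous for every $h \in \Lform X$.  By
Lemma~\ref{lem:cone}~(2) and homogeneity, it suffices to take $h$ in
any one of the sets $T_a$.  On hyperspaces, (\ref{eq:level}) shows
that this is the lower, upper, or two-sided Vietoris topology.

\begin{defi}[$\dKR^a$]
  For $0 < a \leq +\infty$ and $F, G \in P$, let
  \[
    \dKR^a (F, G) = \sup_{h \in T_a} (F (h) - G (h)).
  \]
  We write $\dKR$ for $\dKR^{+\infty}$.
\end{defi}
This is non-negative since $0 \in T_a$.  By Lemma~\ref{lem:cone}~(2),
it vanishes exactly when $F \leq G$, so it is a quasi-metric.  The
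definition of $\dKR$ in \cite{Gou17} also allows unbounded test maps
$h$.  That changes nothing, since $F (h) = \sup_n F (\min (h, n))$.
Formal balls on $P, \dKR^a$ are ordered by
\begin{equation}
  \label{eq:order}
  (F, r) \leq (G, s) \iff F (h) - r \leq G (h) - s
  \text{ for every } h \in T_a.
\end{equation}

\subsection{Laws for Hyperspaces}

The hyperspaces, too, can be described by equations and inequalities.
Descriptions of this kind are known (see
\cite[Sections~12, 13, 15]{Gou17}); we prove the variant we need.

\begin{lem}
  \label{lem:laws}
  Consider the law $(R)$: $F (\theta \circ h) = \theta (F (h))$ for
  every ramp $\theta$.
  \begin{enumerate}
  \item The previsions $F^C$ are those that satisfy $(R)$ and preserve
    binary maxima.  $C$ is non-empty if and only if $F^C$ is
    normalized.
  \item The previsions $F_Q$ are the normalized ones that satisfy
    $(R)$ and preserve binary minima.
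  \item $(Q, C)$ is a quasi-lens if and only if, for all
    $g, h \in \Lform X$,
    \begin{align*}
      F_Q (\max (g, h)) & \leq \max (F_Q (g), F^C (h)), \\
      \min (F_Q (g), F^C (h)) & \leq F^C (\min (g, h)).
    \end{align*}
  \item On hyperspaces, $\dKR^a = \min (a, \dKR)$.
  \end{enumerate}
\end{lem}
\proof (1, 2) The previsions $F^C$ and $F_Q$ clearly have the stated
properties.  Conversely, let $F$ satisfy $(R)$.  The characteristic
map $\chi_{\{h > t\}}$ is the supremum of the chain
$n \theta_{t, 1/n} \circ h$, so $F$ maps it to $1$ if $F (h) > t$, and
to $0$ otherwise.  Hence $\mathcal F = \{U \mid F (\chi_U) > 0\}$ is a
Scott-open family of open sets, not containing $\emptyset$, and
$F (h) > t$ if and only if $\{h > t\} \in \mathcal F$.

If $F$ preserves maxima, the open sets outside $\mathcal F$ are closed
under finite and directed unions.  So there is a largest one, and we
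let $C$ be its complement.  If $F$ is normalized and preserves minima,
then $\mathcal F$ is a proper filter, and (B3) provides $Q$.  In both
cases we conclude by (\ref{eq:level}).

(3) By (\ref{eq:level}), the first inequality says that, for open sets
$U$ and $V$, if $Q \subseteq U \cup V$ and $V$ misses $C$ then
$Q \subseteq U$.  It suffices to take $V = X \smallsetminus C$.  The
condition is then that every open neighborhood of $Q \cap C$ contains
$Q$, namely $Q \subseteq \upc (Q \cap C)$.  The second inequality says
that if $Q \subseteq U$ and $V$ meets $C$, then $V$ meets $U \cap C$.

(4) Let $a$ be finite.  The inequality $\leq$ is clear.  Given
$h \in T_\infty$, the map $k = \theta_{G (h), a} \circ h$ is in $T_a$,
and $F (k) - G (k) = \min ((F (h) - G (h))^+, a)$ by $(R)$.  \qed

\begin{rem}
  In \cite{Gou17}, the Smyth and Plotkin powerdomains carry $\dKR$ by
  definition.  The Hoare powerdomain carries
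  $d_{\mathcal H} (C, C') = \sup_{x \in C} d (x, C')$, where
  $d (x, C')$ is the supremum of the radii $r$ such that $(x, r)$ has
  a Scott-open neighborhood missing $C'$.  This is $\dKR$ as well.
  The map $d (\cdot, C')$ is $1$-Lipschitz continuous and vanishes on
  $C'$ \cite[Lemma~6.11]{GN17}, so $d_{\mathcal H} \leq \dKR$.  For
  $h \in T_\infty$, the Scott-open set
  $\{(x, r) \mid h (x) - r > F^{C'} (h)\}$ misses $C'$, so
  $h (x) - F^{C'} (h) \leq d (x, C')$, which gives the converse.
\end{rem}

\section{Yoneda-Completeness}
\label{sec:complete}

Formula (\ref{eq:order}) suggests how to compute directed suprema on
Lipschitz maps.  The difficulty is that the resulting functional is
only seen to be continuous for one Lipschitz constant at a time.  The
following lemma removes it.

\begin{lem}[Extension]
  \label{lem:ext}
  Let $\Phi \colon L \to \Rp$ be monotonic, and assume that it
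  preserves the supremum of every directed family that has a common
  bound and a common Lipschitz constant.  Then
  $F (f) = \sup \{\Phi (g) \mid g \in L,\ g \leq f\}$ defines a
  Scott-continuous extension of $\Phi$ to $\Lform X$.
\end{lem}
\proof $F$ is monotonic and extends $\Phi$.  Let $f$ be the supremum
of a directed family $(f_j)_j$ in $\Lform X$, and let $t < F (f)$.  We
look for a $j$ with $F (f_j) > t$.  Pick $g \leq f$ in $L$, say
$\alpha$-Lipschitz, with $\Phi (g) > t$.  By the assumption on $\Phi$,
there is a $\delta > 0$ such that $g_0 = (g - \delta)^+$ still
satisfies $\Phi (g_0) > t$.

We build $g_0 \geq g_1 \geq \cdots$ in $L$, with $\Phi (g_n) > t$ for
all $n$.  Given $g_n$, let $\beta \geq 2^{n+1} \|g_n\|$ be a Lipschitz
constant for it.  By Lemma~\ref{lem:cone}~(1) and the assumption on
$\Phi$, there is a finite set $E_n$ such that
$g_{n+1} = (g_n)_{E_n}^\beta$ satisfies $\Phi (g_{n+1}) > t$.  We may
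assume that $g_n > 0$ on $E_n$, since the other points contribute
nothing.  By the choice of $\beta$:
\begin{quote}
  $(*)$ if $g_{n+1} (y) > 0$, then some $x \in E_n$ satisfies
  $d (x, y) \leq 2^{-n-1}$ and $g_{n+1} (y) \leq g_n (x)$.
\end{quote}
Call a point $x$ of $E_n$ \emph{covered} (at level $n$) if there is a
$j$ such that $f_j \geq g_n (x)$ throughout $B_{x, \leq 2^{-n}}$.
Suppose that, for some $n$, all the points of $E_n$ are covered.  By
directedness one $j$ serves for all of them.  Then $g_{n+1} \leq f_j$
by $(*)$, so $F (f_j) > t$, as desired.

Otherwise, every level has an uncovered point.  If $y \in E_{n+1}$ is
uncovered and $x \in E_n$ is given by $(*)$, then
$(x, 2^{-n}) \leq (y, 2^{-n-1})$.  So $B_{x, \leq 2^{-n}}$ contains
$B_{y, \leq 2^{-n-1}}$, and since $g_{n+1} (y) \leq g_n (x)$, the
point $x$ is uncovered too.  K\H{o}nig's lemma now gives uncovered
points $x_n \in E_n$, $n \in \mathbb N$, such that the formal balls
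$(x_n, 2^{-n})$ form an ascending chain.  Let $(z, 0)$ be its
supremum, and let $c = g (z) - \delta/2$.

Since $c < f (z)$, there is a $j$ with $f_j (z) > c$.  Write
$\{f_j > c\} = X \cap \mathcal U$ with $\mathcal U$ Scott-open.  For
$n$ large, $(x_n, 2^{-n})$ is in $\mathcal U$, so $f_j > c$ throughout
$B_{x_n, \leq 2^{-n}}$.  For $n$ large we also have
\[
  0 < g_n (x_n) \leq g_0 (x_n) = g (x_n) - \delta
  \leq g (z) + \alpha 2^{-n} - \delta \leq c.
\]
Hence $x_n$ is covered, a contradiction.  \qed

\begin{thm}[Yoneda-completeness]
  \label{thm:complete}
  For every $P$ and every $0 < a \leq +\infty$, the space $P, \dKR^a$
  is Yoneda-complete.  The supremum $(F, r)$ of a directed family of
  formal balls $(F_i, r_i)_i$ is given by $r = \inf_i r_i$ and
  \begin{equation}
    \label{eq:naive}
    F (h) - r = \sup_i\, (F_i (h) - r_i) \qquad (h \in T_a).
  \end{equation}
  The net $(F_i)_i$ converges weakly to $F$, and every weakly open set
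  is $\dKR^a$-Scott open.
\end{thm}
\proof Let $r = \inf_i r_i$.  For $h \in T_a$, the net $F_i (h) - r_i$
is monotone by (\ref{eq:order}), and at most $\|h\|$.  So $F_i (h)$
converges to the real number $\Phi (h) = r + \sup_i (F_i (h) - r_i)$.
Since suprema commute, $\Phi$ preserves the suprema of bounded
directed families in $T_a$.  By scaling, $\Phi (h) = \lim_i F_i (h)$
exists for every $h \in L$, and $\Phi$ satisfies the assumptions of
Lemma~\ref{lem:ext}.  Let $F$ be its Scott-continuous extension.

Among Scott-continuous functionals, or pairs of them, $P$ is defined
by some of the following laws: homogeneity, (sub)normalization,
sublinearity, superlinearity, (\ref{eq:walley}), and the laws of
Lemma~\ref{lem:laws}.  For arguments in $L$, each law is a non-strict
inequality or an equality between continuous expressions in finitely
many values of the functional on $L$.  It therefore passes from the
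$F_i$ to $F$.  Both sides of each law are Scott-continuous in the
arguments, so the law extends to $\Lform X$ by
Lemma~\ref{lem:cone}~(2).  Hence $F \in P$.

By (\ref{eq:naive}) and (\ref{eq:order}), $(F, r)$ is the least upper
bound of the family.  Weak convergence holds because
$F_i (h) \to F (h)$ on $T_a$.  Finally, (\ref{eq:naive}) says that
$(G, s) \mapsto G (h) - s$ is Scott-continuous for $h \in T_a$.  So
$G \mapsto G (h)$ is lower semicontinuous for the $\dKR^a$-Scott
topology.  \qed

\section{Approximation by Simple Elements}
\label{sec:approx}

We use the Hahn-Banach theorem in the form given by Mazur and Orlicz
\cite{MO53}.

\begin{lem}
  \label{lem:MO}
  Let $p \colon \real^n \to \real$ be sublinear, and let
  $(v_j, t_j)_j$ be a family in $\real^n \times \real$.  Assume that
  $\sum_j \lambda_j t_j \leq p (\sum_j \lambda_j v_j)$ for every
  finitely supported family $\lambda \geq 0$.  Then some linear form
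  $\nu \leq p$ satisfies $\nu (v_j) \geq t_j$ for all $j$.
\end{lem}
\proof Let
$q (v) = \inf_\lambda (p (v + \sum_j \lambda_j v_j) - \sum_j \lambda_j
t_j)$.  Then $-p (-v) \leq q (v) \leq p (v)$, $q$ is sublinear, and
$q (-v_j) \leq -t_j$.  Any linear form below $q$ fits.  \qed

\begin{prop}[Approximation]
  \label{prop:approx}
  Let $W$ be a weakly open neighborhood of $F$ in $P$, and let
  $\epsilon, \eta > 0$.  There are a finite set $E \subseteq \Bas$ and
  an element $S \in W$, simple over $E$, such that
  \begin{equation}
    \label{eq:approx}
    S (g) \leq F (g_E) + \epsilon + \eta \|g\|
    \qquad (g \in T_\infty).
  \end{equation}
  If $P$ is a hyperspace or $\Val_{\leq 1} X$, the term $\eta \|g\|$
  can be omitted.
\end{prop}
\proof For a finite set $E$ and $v \in \real^E$, define the step
function
\[
  [v] (y) = \max \{v (x)^+ \mid x \in E,\ w (x, y) < \epsilon\}.
\]
It is in $\Lform X$ by Lemma~\ref{lem:w}~(2).  The map $v \mapsto [v]$
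is monotonic, positively homogeneous, subadditive, and $1$-Lipschitz
for the sup norms.  We view a map on $X$ as an element of $\real^E$ by
restriction.  For $g \in T_\infty$ we have $[g] \leq g_E + \epsilon$,
so $F ([g]) \leq F (g_E) + \epsilon$.  It therefore suffices to bound
$S (g)$ by $F ([g]) + \eta \|g\|$, or by $F ([g])$ for the last claim.

\medskip\noindent\emph{Hyperspaces.}  Write $F$ as $(Q, C)$, with
$Q = \emptyset$ in the Hoare case and $C = X$ in the Smyth case.  By
(\ref{eq:level}), we may assume that $W$ is given by open sets
$U, V_1, \ldots, V_m$: the compact component must lie in $U$, and the
closed component must meet each $V_k$.  We take $U = X$ in the Hoare
case and $m=0$ in the Smyth case.  In all three cases,
$Q \subseteq \upc (Q \cap C)$ and each $V_k$ meets $C \cap U$.

For each $y \in C \cap U$, Lemma~\ref{lem:w}~(4) gives a point
$x_y \in \Bas$ with $w (x_y, y) < \epsilon$ that lies in $U$ and in
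every $V_k$ containing $y$.  The set $Q \cap C$ is compact, so
finitely many of the open sets $\{w (x_y, \cdot) < \epsilon\}$ cover
it, and hence cover $Q$.  Collect the corresponding points $x_y$ in
$E$.  Add finitely many more, so that $E$ meets each $V_k$ and is
non-empty if $C$ is.  The simple element over $E$ is then in $W$.

We have $\min_E g \leq F_Q ([g])$, because the sets
$\{w (x, \cdot) < \epsilon\}$, $x \in E$, cover $Q$.  We have
$\max_E g \leq F^C ([g])$, because each of them meets $C$.

\medskip\noindent\emph{Previsions and forks.}  We first complete $F$
to a pair $(F^-, F^+)$ of functionals on the bounded maps of
$\Lform X$.
\begin{itemize}
\item A fork is such a pair already.  For linear previsions, let
  $F^- = F^+ = F$.
\item For superlinear previsions, let $F^- = F$ and
  $F^+ (h) = \sup_X h$.
\item For sublinear previsions, let $F^+ = F$.  Let
  $F^- (h) = \inf_X h$ in the normalized version, and $F^- = 0$ in the
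  subnormalized version.
\end{itemize}
In all cases $F^-$ is superlinear, $F^+$ is monotonic and sublinear,
$F^+ (1) \leq 1$, and $F^- (1) = 1$ in the normalized versions.  Call
a component \emph{genuine} if it comes from $F$.  The left inequality
of (\ref{eq:walley}) holds whenever $F^-$ is genuine, and the right
one whenever $F^+$ is.  In the last two items, this follows from
monotonicity and (sub)normalization.

Choose $h_1, \ldots, h_m \in T_1$ and $0 < \gamma \leq \eta/2$ such
that $W$ contains every $G \in P$ with
$G (h_k) \geq F (h_k) - 2\gamma$ for all $k$.  Let $H$ be the convex
hull of $1, h_1, \ldots, h_m$.  It is totally bounded in the sup norm.
For $h \in H$, the maps $[h]$ grow with the finite set
$E \subseteq \Bas$, and their supremum is at least $h$ by
Lemma~\ref{lem:w}~(4).  By the Scott-continuity of $F$ and
Fact~\ref{fact:unif}, we can fix a non-empty $E$ such that
\begin{equation}
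  \label{eq:E}
  F ([h]) \geq F (h) - \gamma \qquad (h \in H).
\end{equation}

The map $p (v) = F^+ ([v])$ is sublinear on $\real^E$.  Let $K$ be the
set of linear forms $\nu$ on $\real^E$ such that
\begin{equation}
  \label{eq:K}
  \nu \leq p \qquad\text{and}\qquad
  \nu (h) \geq F^- (h) - \gamma \quad (h \in H).
\end{equation}
Since $p (v) = 0$ for $v \leq 0$, and $p (1) \leq 1$, each $\nu \in K$
is a subnormalized simple valuation over $E$.  We claim:
\begin{enumerate}
\item[$(i)$] if $F^-$ is genuine and $g \in T_\infty$, then
  $\nu (g) \leq F^- ([g])$ for some $\nu \in K$;
\item[$(ii)$] if $F^+$ is genuine and $g \in H$, then
  $\nu (g) \geq F^+ (g) - \gamma$ for some $\nu \in K$.
\end{enumerate}
We apply Lemma~\ref{lem:MO} to the pairs $(h, F^- (h) - \gamma)$,
$h \in H$, together with one more pair.  As $H$ is convex and $F^-$ is
superlinear, we only need to check combinations of a single $h \in H$,
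with weight $\lambda$, and of the extra pair, with weight $\mu$.

For $(i)$, the extra pair is $(-g, -F^- ([g]))$.  Since
$[\lambda h] \leq [\mu g] + [\lambda h - \mu g]$, (\ref{eq:E}) and the
left inequality of (\ref{eq:walley}) give
\[
  \lambda (F^- (h) - \gamma) \leq F^- ([\lambda h])
  \leq \mu F^- ([g]) + p (\lambda h - \mu g).
\]
For $(ii)$, the extra pair is $(g, F^+ (g) - \gamma)$, and we may
assume $\lambda + \mu = 1$.  Then $\lambda h + \mu g \in H$, so the
right inequality of (\ref{eq:walley}) and (\ref{eq:E}) give
\[
  \lambda F^- (h) + \mu F^+ (g) - \gamma
  \leq F^+ (\lambda h + \mu g) - \gamma \leq p (\lambda h + \mu g).
\]
This proves both claims.  In particular, $K$ is non-empty.

For linear previsions, let $S$ be any element of $K$.  In the other
cases, let $N$ be a finite subset of the bounded set $K$ that is
$\gamma$-dense for the $\ell^1$ norm on weights, and let $S$ be
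$\max N$, $\min N$, or $(\min N, \max N)$.  Then
\begin{equation}
  \label{eq:S}
  S (h) \geq F (h) - 2\gamma \quad (h \in H), \qquad
  S (g) \leq F ([g]) + \gamma \|g\| \quad (g \in T_\infty).
\end{equation}
Indeed, for $\min N$ the first inequality comes from (\ref{eq:K}) and
the second from $(i)$.  For $\max N$ the first comes from $(ii)$ and
the second from (\ref{eq:K}).  In the linear case both come from
(\ref{eq:K}), without the term $\gamma \|g\|$.  This settles the
subnormalized versions.

In the normalized versions, each $\nu \in K$ has mass at least
$1 - \gamma$, because $1 \in H$.  Add the missing mass at some point
of $E$.  This increases $S (g)$ by an amount between $0$ and
$\gamma \|g\|$.  By (\ref{eq:S}), the new $S$ is in $W$, and
$S (g) \leq F ([g]) + \eta \|g\|$.  \qed

\section{Continuity, Algebraicity, and the Weak Topology}
\label{sec:main}

\begin{defi}[$\prec^a_\epsilon$]
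  For $S, F \in P$ and $\epsilon \geq 0$, we write
  $S \prec^a_\epsilon F$ if
  \[
    \limsup_i \dKR^a (S, G_i) \leq \dKR^a (F, G) + \epsilon
  \]
  whenever a net $(G_i)_i$ converges weakly to $G$ in $P$.
\end{defi}

\begin{lem}
  \label{lem:prec}
  Let $a$ be finite, or let $P$ be a hyperspace.  If $E$ is finite and
  $S (g) \leq F (g_E) + \epsilon$ for every $g \in T_a$, then
  $S \prec^a_\epsilon F$.
\end{lem}
\proof Let $G_i \to G$ weakly, and assume first that $a$ is finite.
The map $g_E$ depends in a $1$-Lipschitz way on $g_{|E} \in [0, a]^E$,
so $\{g_E \mid g \in T_a\}$ is a totally bounded subset of $T_a$.  Let
$\gamma > 0$.  By Fact~\ref{fact:unif}, for $i$ large we have
$G (g_E) \leq G_i (g_E) + \gamma$ for all $g \in T_a$ at once.  Since
$g_E \leq g$,
\[
  S (g) \leq G (g_E) + \dKR^a (F, G) + \epsilon
  \leq G_i (g) + \gamma + \dKR^a (F, G) + \epsilon,
\]
which proves the claim.

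Now let $P$ be a hyperspace and $a = +\infty$.  We may assume
$\dKR (F, G)$ finite.  Apply the first part with a finite bound
$M > \dKR (F, G) + \epsilon$, and use $\dKR^M = \min (M, \dKR)$
(Lemma~\ref{lem:laws}~(4)).  \qed

\begin{lem}
  \label{lem:crit}
  Let $0 < a \leq +\infty$.  Assume that, for every $F \in P$ and
  every $\epsilon > 0$, each weak neighborhood of $F$ contains an
  element $S \prec^a_\epsilon F$ that is simple over $\Bas$.  Then
  every formal ball on $P, \dKR^a$ is a directed supremum of formal
  balls way-below it whose centers are simple over $\Bas$.  Moreover,
  the $\dKR^a$-Scott topology is the weak topology.
\end{lem}
\proof Write $D$ for $\dKR^a$, and fix a formal ball $(F, r)$.  Index
the elements given by the assumption by the pairs (neighborhood,
$\epsilon$).  We obtain a net $(S_j)_j$ that converges weakly to $F$,
with $S_j \prec^a_{\epsilon_j} F$ and $0 < \epsilon_j \to 0$.  Let
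$b_j = (S_j, r + 2 \epsilon_j)$.

\emph{Each $b_j$ is way-below $(F, r)$.}  Let $(G_i, s_i)_i$ be
directed, with supremum $(G, s) \geq (F, r)$.  By
Theorem~\ref{thm:complete}, $G_i \to G$ weakly and $s_i \to s$.  So
\[
  \limsup_i\, (D (S_j, G_i) + s_i) \leq D (F, G) + \epsilon_j + s
  \leq r + \epsilon_j < r + 2 \epsilon_j,
\]
and $b_j \leq (G_i, s_i)$ for $i$ large.

\emph{The family $(b_j)_j$ is directed.}  Fix $k$.  Since $S_j \to F$
weakly, we have $\limsup_j D (S_k, S_j) \leq \epsilon_k$.  Hence
$D (S_k, S_j) \leq 2 \epsilon_k - 2 \epsilon_j$, namely
$b_k \leq b_j$, for all large $j$.

\emph{Its supremum is $(F, r)$.}  If $(G, s)$ is an upper bound, then
$S_j (h) - r - 2 \epsilon_j \leq G (h) - s$ for all $j$ and all
$h \in T_a$.  Taking lower limits gives $F (h) - r \leq G (h) - s$.

Finally, take $r=0$, and let $\mathcal U$ be a Scott-open neighborhood
of $(F, 0)$.  It contains some $b_j$.  If $G_i \to F$ weakly, then
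$D (S_j, G_i) \leq 2 \epsilon_j$ for $i$ large, and so
$(G_i, 0) \in \mathcal U$.  Hence every $D$-Scott open set is weakly
open.  The converse is part of Theorem~\ref{thm:complete}.  \qed

\begin{thm}[Continuity, algebraicity, weak topology]
  \label{thm:main}
  Let $X, d$ be a continuous Yoneda-complete quasi-metric space, and
  $P$ be any of the spaces of Definition~\ref{def:P}.  Let
  $0 < a < +\infty$; if $P$ is a hyperspace, $a = +\infty$ is allowed
  too.
  \begin{enumerate}
  \item $P, \dKR^a$ is continuous Yoneda-complete, and directed
    suprema of formal balls are given by (\ref{eq:naive}).
  \item The $\dKR^a$-Scott topology on $P$ is the weak topology.
  \item Every simple element over a finite set of center points is a
    center point of $P, \dKR^a$.  If $X, d$ is algebraic, with strong
    basis $\Bas$, then $P, \dKR^a$ is algebraic, and the simple
    elements over $\Bas$ form a strong basis.
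  \end{enumerate}
\end{thm}
\proof Given $F$, $W$ and $\epsilon$, apply
Proposition~\ref{prop:approx} with $\epsilon/2$ in place of
$\epsilon$, and with $\eta = \epsilon / (2a)$ if $a$ is finite.  We
obtain a simple $S \in W$ such that $S (g) \leq F (g_E) + \epsilon$ on
$T_a$.  By Lemma~\ref{lem:prec}, $S \prec^a_\epsilon F$.  So
Lemma~\ref{lem:crit} applies.  Together with
Theorem~\ref{thm:complete}, it proves (1) and (2), and reduces (3) to
its first sentence.

Let $S$ be simple over a finite set $E$ of center points.  By
Lemma~\ref{lem:w}~(3), $w (x, x) = 0$ for $x \in E$.  So each
$g \in T_a$ agrees with $g_E$ on $E$, and $S (g) = S (g_E)$.
Lemma~\ref{lem:prec} gives $S \prec^a_0 S$.  The set
$\{(G, s) \mid \dKR^a (S, G) + s < \epsilon\}$ is upwards-closed by
the triangular inequality.  If it contains the supremum $(G, s)$ of a
directed family $(G_i, s_i)_i$, then
\[
  \limsup_i\, (\dKR^a (S, G_i) + s_i) \leq \dKR^a (S, G) + s < \epsilon,
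\]
so it contains some $(G_i, s_i)$.  Hence $S$ is a center point.  \qed

\section{The Unbounded Quasi-Metric on Valuations}
\label{sec:unbounded}

A \emph{root} of $X$ is a point $x_0$ such that
$R = \sup_y d (x_0, y)$ is finite.  Sections~11.4, 11.5 and~11.7 of
\cite{Gou17} state that $\Val_{\leq 1} X, \dKR$ inherits continuity
and algebraicity from $X$, and that so does $\Val_1 X, \dKR$ when $X$
has a root.  The two statements on algebraicity fail.

\begin{exa}
  Let $X$ have one point, so that $\Val_{\leq 1} X$ is $[0, 1]$.
  Constant test maps show that $\dKR (s, t)$ is $0$ if $s \leq t$, and
  $+\infty$ otherwise.  For $t > 0$, the formal ball $(t, 0)$ is the
  supremum of the chain of all $(u, 0)$ with $u < t$, and
  $\dKR (t, u) = +\infty$ for each such $u$.  So $t$ is not a center
  point.  Suprema of formal balls centered at $0$ are centered at $0$,
  so $\Val_{\leq 1} X, \dKR$ is not algebraic.

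  Now let $X = \{0, 1\}$, with $d (0, 1) = 0$ and
  $d (1, 0) = +\infty$.  This space is algebraic Yoneda-complete, with
  root $0$.  Through $t \mapsto (1-t) \delta_0 + t \delta_1$, the
  space $\Val_1 X, \dKR$ is isometric to the previous one, hence is
  not algebraic either.
\end{exa}
The gap is in Section~10.4 of \cite{Gou17}, where truncated
subtraction is taken to be upper semicontinuous at
$(+\infty, +\infty)$.  This is harmless for bounded test maps.

The algebraicity of $\Val_1 X, \dKR$ does hold when $X$ is algebraic
and $d$ is bounded by some finite $a > 0$.  Subtracting $\inf_X h$
from each test map $h$ shows that $\dKR = \dKR^a$ on $\Val_1 X$, so
Theorem~\ref{thm:main} applies.  The statements on continuity hold in
full.  As for valuations on continuous dcpos \cite{Jon90}, the point
is to give up a little mass.

\begin{thm}[Continuity, unbounded case]
  Let $X, d$ be continuous Yoneda-complete.  Then
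  $\Val_{\leq 1} X, \dKR$ is continuous Yoneda-complete, and so is
  $\Val_1 X, \dKR$ if $X$ has a root.  In both cases, the $\dKR$-Scott
  topology is the weak topology.
\end{thm}
\proof By Theorem~\ref{thm:complete}, it suffices to check the
assumption of Lemma~\ref{lem:crit}, with $\Bas = X$.

Let $W$ be a weakly open neighborhood of $F$ in $\Val_{\leq 1} X$.
Proposition~\ref{prop:approx} and Lemma~\ref{lem:prec} give a simple
$\nu \in W$ such that $\nu \prec^M_\epsilon F$ for every finite $M$.
Choose $0 < \gamma < 1$ such that $\nu' = (1-\gamma) \nu$ is in $W$.
We claim that $\nu' \prec^\infty_\epsilon F$.  This is clear if
$\nu = 0$.  Otherwise, let $m$ be the least non-zero weight of $\nu$.

Let $G_i \to G$ weakly, let $\dKR (F, G) + \epsilon < \rho < +\infty$,
and put $M = \rho / (\gamma m)$.  For $i$ large,
$\dKR^M (\nu, G_i) \leq \rho$.  Any $g \in T_\infty$ is the sum of its
layers $g_k = \theta_{kM, M} \circ g \in T_M$, $k \in \mathbb N$, of
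which finitely many are non-zero.  Let $n$ be such that the maximum of
$g$ on the support of $\nu$ lies in $[nM, (n+1)M[$.
\begin{itemize}
\item For $k < n$, we have $\nu (g_k) \geq mM = \rho/\gamma$, so
  $\nu' (g_k) \leq \nu (g_k) - \rho \leq G_i (g_k)$.
\item For $k = n$, we have $\nu' (g_k) \leq G_i (g_k) + \rho$.
\item For $k > n$, we have $\nu' (g_k) = 0$.
\end{itemize}
Summing over $k$ gives $\dKR (\nu', G_i) \leq \rho$, which proves the
claim.

Now let $x_0$ be a root, and let $F$ be normalized.  Shrinking $W$, we
may assume that $\kappa = 1 - \nu' (1)$ is less than $\epsilon$.  Then
$\nu'' = \nu' + \kappa \delta_{x_0}$ is in $W \cap \Val_1 X$, since
$W$ is upwards-closed.  Between normalized valuations, $\dKR$ can be
computed from the test maps with infimum $0$, and those satisfy
$g (x_0) \leq R$.  Hence
$\dKR (\nu'', G) \leq \dKR (\nu', G) + \epsilon R$ for every
$G \in \Val_1 X$.  It follows that
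$\nu'' \prec^\infty_{(1+R) \epsilon} F$ in $\Val_1 X$.  \qed

This does not conflict with Kravchenko's example
\cite[Lemma~3.7]{Kra06}, in which $\dKR$ fails to induce the weak
topology.  That example concerns $\Val_1 X$ for an unbounded metric
space, which has no root.  Contrary to a remark in Section~11.8 of
\cite{Gou17}, it does not transfer to $\Val_{\leq 1} X$, where $\dKR$
is not a metric.

\section{Open Questions}
\label{sec:open}

Theorem~\ref{thm:complete} shows that all our spaces are
Yoneda-complete under the unbounded quasi-metric $\dKR$.  We have not
decided their continuity in the following cases.
\begin{enumerate}
\item Are the spaces of subnormalized sublinear previsions,
  superlinear previsions, and forks continuous under $\dKR$?  The
  summation over layers in Section~\ref{sec:unbounded} uses linearity.
\item For which spaces $X$ without a root is $\Val_1 X, \dKR$
  continuous?
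\end{enumerate}

\begin{thebibliography}{GHK$^+$03}

\bibitem[dB21]{dB21}
M.~de Brecht.
\newblock Constructing the space of valuations of a quasi-Polish space
  as a space of ideals.
\newblock arXiv:2106.15780, 2021.

\bibitem[GHK$^+$03]{GHK03}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, and
  D.~S. Scott.
\newblock \emph{Continuous Lattices and Domains}.
\newblock Cambridge University Press, 2003.

\bibitem[GN17]{GN17}
J.~Goubault-Larrecq and K.~M. Ng.
\newblock A few notes on formal balls.
\newblock \emph{Logical Methods in Computer Science}, 13(4:18), 2017.

\bibitem[Gou17]{Gou17}
J.~Goubault-Larrecq.
\newblock Complete quasi-metrics for hyperspaces, continuous
  valuations, and previsions.
\newblock arXiv:1707.03784, 2017.

\bibitem[Gou21]{Gou21}
J.~Goubault-Larrecq.
\newblock Kantorovich-Rubinstein quasi-metrics I--IV.
\newblock \emph{Topology and its Applications}, 2021--2023.
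\newblock Part~III is available as hal-03787192.

\bibitem[Jon90]{Jon90}
C.~Jones.
\newblock \emph{Probabilistic Non-Determinism}.
\newblock PhD thesis, University of Edinburgh, 1990.

\bibitem[KP17]{KP17}
K.~Keimel and G.~D. Plotkin.
\newblock Mixed powerdomains for probability and nondeterminism.
\newblock \emph{Logical Methods in Computer Science}, 13(1:2), 2017.

\bibitem[Kra06]{Kra06}
A.~S. Kravchenko.
\newblock Completeness of the space of separable measures in the
  Kantorovich-Rubinshte\u\i n metric.
\newblock \emph{Siberian Mathematical Journal}, 47, 2006.
\newblock arXiv:2402.13935.

\bibitem[KW11]{KW11}
M.~Kostanek and P.~Waszkiewicz.
\newblock The formal ball model for $\mathcal Q$-categories.
\newblock \emph{Mathematical Structures in Computer Science}, 21, 2011.

\bibitem[MO53]{MO53}
S.~Mazur and W.~Orlicz.
\newblock Sur les espaces m\'etriques lin\'eaires (II).
\newblock \emph{Studia Mathematica}, 13, 1953.

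\bibitem[Pac13]{Pac13}
J.~Pachl.
\newblock \emph{Uniform Spaces and Measures}.
\newblock Fields Institute Monographs. Springer, 2013.

\bibitem[TKP09]{TKP09}
R.~Tix, K.~Keimel, and G.~D. Plotkin.
\newblock Semantic domains for combining probability and
  non-determinism.
\newblock \emph{Electronic Notes in Theoretical Computer Science}, 222,
  2009.

\end{thebibliography}

\end{document}
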